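\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\re}{{\mathbb R}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\fsd}{F_{\sigma\delta}}

\begin{document}

\title{Topological classification of function spaces\\ on $\sigma$-compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that non-discrete $\sigma$-compact metric spaces $X$ and $Y$ have
homeomorphic function spaces $C_p(X)$ and $C_p(Y)$ whenever some bijection
between them has a $\sigma$-compact graph. We classify up to homeomorphism
the spaces $C_p(X)^\omega$ for all such $X$, and the spaces $C_p(X)$ for a
class containing the homogeneous spaces, the manifolds and the compact
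polyhedra. In both cases the function spaces are homeomorphic if and only if
each of $X$ and $Y$ is a countable union of compacta that embed in the other.
\bigskip\\
{\bf Math. Subj. Class.:} 54C35, 57N17, 57N20.
\end{abstract}

\section{Introduction}\label{intro}

The letters $X$ and $Y$ always stand for $\sigma$-compact metrizable spaces,
and compacta are metrizable. We write $C_p(X)$ for the set $C(X)$ of
continuous real functions on $X$ with the pointwise topology, $\cong$ for
homeomorphism, and $\oplus$ for topological sum.

Levin \cite{levin} showed that $C_p(X)$ is an open linear image of $C_p[0,1]$
for every finite dimensional compactum $X$. He contrasted this with linear
homeomorphisms, which force the underlying compacta to be much alike. We ask
exactly how alike $X$ and $Y$ must be for $C_p(X)$ and $C_p(Y)$ to be
homeomorphic. This is the topological classification problem of
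$C_p$-theory, see \cite{arh}. The answer uses three notions.

A bijection $X\lo Y$ is a {\em piecewise homeomorphism} if its graph is
$\sigma$-compact. Equivalently, its graph is a countable union of graphs of
homeomorphisms between compact subsets of $X$ and $Y$.

We say that $X$ {\em dominates} $Y$ if $Y$ is a countable union of compacta
each of which embeds in $X$.

We say that $X$ {\em absorbs} $Y$ if there are pairwise disjoint open sets
$U_1,U_2,\dots$ in $X$ and sets $Y_1,Y_2,\dots$ in $Y$ such that $Y_n$ is a
finite union of compacta embeddable in $U_n$, and every point of $Y$ lies in
infinitely many $Y_n$. In this case $X$ also absorbs every space $Y'$
dominated by $Y$. Indeed, if $e_1,e_2,\dots$ are embeddings into $Y$ of
compacta covering $Y'$, take $Y'_n=\bigcup_{j\le n}e_j^{-1}(Y_n)$.

A space is {\em self-absorbing} if it absorbs itself. Every infinite
homogeneous $X$ is self-absorbing, because each compact subset of $X$ is a
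finite union of compacta that can be moved into a prescribed non-empty open
set. Manifolds and compact polyhedra of positive dimension are self-absorbing.
So is any product with a self-absorbing factor, for instance $X\times[0,1]$
and $X\times\omega$ for an arbitrary $X$.

The following three theorems are proved in Sections \ref{corr}, \ref{abs}
and \ref{supp}.

\begin{theorem}\label{piecewise}
If $X$ and $Y$ are non-discrete and piecewise homeomorphic, then
$C_p(X)\cong C_p(Y)$.
\end{theorem}

\begin{theorem}\label{absorb}
If $X$ is non-discrete and absorbs $Y$, then
$C_p(X)\times C_p(Y)\cong C_p(X)$.
\end{theorem}

\begin{theorem}\label{converse}
If $C_p(X)\cong C_p(Y)$, then there is a bijection $X\lo Y$ whose graph is
contained in a countable union of graphs of homeomorphisms between compact
subsets of $X$ and $Y$.
\end{theorem}

Thus the sufficient condition of Theorem \ref{piecewise} asks for a graph
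equal to a countable union of this kind, and the necessary condition of
Theorem \ref{converse} for a graph contained in one.

By Theorem \ref{converse}, spaces with homeomorphic function spaces dominate
each other. Conversely, let $X$ and $Y$ be non-discrete self-absorbing spaces
that dominate each other. Then each absorbs the other, and Theorem
\ref{absorb} gives $C_p(X)\cong C_p(X)\times C_p(Y)\cong C_p(Y)$. Finally,
$C_p(X)^\omega=C_p(X\times\omega)$, and the spaces $X$ and $X\times\omega$
dominate each other. This proves the classification theorem.

\begin{theorem}\label{main}
Let $X$ and $Y$ be non-discrete $\sigma$-compact metrizable spaces.
\begin{itemize}
\item[(i)] $C_p(X)^\omega\cong C_p(Y)^\omega$ if and only if $X$ and $Y$
dominate each other.
\item[(ii)] If $X$ and $Y$ are self-absorbing, then $C_p(X)\cong C_p(Y)$ if
and only if $X$ and $Y$ dominate each other. In particular,
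$C_p(X)\cong C_p(X)^\omega$ for self-absorbing $X$.
\end{itemize}
\end{theorem}

For the classical compacta $X$ no assumption on $Y$ is needed. The next
statement covers cubes and all infinite homogeneous compacta.

\begin{corollary}\label{classical}
Let $X$ be an infinite compactum which, for every non-empty open $U\subset X$,
is a finite union of compacta embeddable in $U$. Then $C_p(Y)\cong C_p(X)$ if
and only if $X$ dominates $Y$ and $Y$ contains a copy of a non-empty open
subset of $X$.
\end{corollary}

Necessity follows from Theorem \ref{converse} and the Baire theorem. For
sufficiency, note that $X$ has no isolated points and absorbs itself, hence
absorbs $Y$. The copy in $Y$ contains infinitely many disjoint non-empty
relatively open sets, and these extend to disjoint open subsets of $Y$. So
$Y$ is non-discrete and absorbs $X$, and Theorem \ref{absorb} applies twice.

For example, $C_p(Y)\cong C_p[0,1]$ if and only if $Y$ contains an arc and is
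a countable union of compacta embeddable in the line. The function space of
the Hilbert cube is shared exactly by those $Y$ that contain a Hilbert cube.
That of the Cantor set is shared exactly by the uncountable $0$-dimensional
$Y$. We will also see in \ref{proof-piecewise} that for every non-discrete $X$
there is a compactum $K$ with $C_p(X)\cong C_p(K)$.

Theorem \ref{piecewise} contains two classical results. One is
$C_p(\re)\cong C_p[0,1]$, due to Gul'ko and Khmyleva \cite{gk}. The other,
due to Cauty \cite{cauty} and to Dobrowolski, Gul'ko and Mogilski \cite{dgm},
says that all countable non-discrete metrizable spaces have homeomorphic
function spaces. For uniform homeomorphisms, methods of cutting a compactum
into pieces were developed by Gul'ko and G\'orak, see \cite{gorak},
\cite{gkm}. G\'orak's description \cite{gorak} of the spaces $Y$ with $C_p(Y)$
uniformly homeomorphic to $C_p([0,1]^n)$ is the closest predecessor of
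Corollary \ref{classical}.

Necessary conditions for $C_p(X)\cong C_p(Y)$, in terms of finite-valued maps
or of $G_\delta$ pieces, were found by Marciszewski \cite{mar}, Okunev
\cite{ok} and Krupski \cite{kr}. The compact pieces of Theorem \ref{converse}
carry more information. For instance, the countable sum theorem gives
$\dim X=\dim Y$, as in the linear and uniform cases \cite{pestov},
\cite{gulko}.

We do not obtain a complete classification of the spaces $C_p(X)$ when $X$ is
not self-absorbing. This case is discussed in Section \ref{problems}.

\section{Correspondences with a parameter}\label{corr}

Let $c_0\subset\re^\omega$ be the set of null sequences, with the product
topology. For topological spaces $A$ and $B$ we write $A\sim B$ if
$A\times c_0\cong B\times c_0$. ``Almost all'' means all but finitely many,
$\|\cdot\|$ is the supremum norm, and $d$ denotes a metric, with
$d(p,\emptyset)=1$.

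For a closed set $F\subset X$, Dugundji's theorem gives a linear extension
operator $E:C(F)\lo C(X)$ such that each $(Ef)(x)$ is a convex combination of
finitely many values of $f$, with points and weights independent of $f$. We
call it a Dugundji operator, and put $E=0$ if $F=\emptyset$. Taking for $F$ a
non-trivial convergent sequence and using $c_0\cong c_0\times c_0$, we get
\begin{equation}\label{reservoir}
C_p(X)\cong C_p(X)\times c_0\quad\text{for non-discrete }X.
\end{equation}
So it is enough to prove Theorems \ref{piecewise} and \ref{absorb} with
$\sim$ in place of $\cong$.

\subsection{A fibered uniqueness lemma}

Let $Q=[-1,1]^\omega$, $Q'=[-\infty,\infty]^\omega$ and
$s=\re^\omega\subset Q'$. We use two standard facts, see \cite{anderson} and
\cite[Chapter 5]{vm}. The pairs $(Q\times Q',Q\times s)$ and $(Q',s)$ are
homeomorphic. Every homeomorphism between compact subsets of $s$ extends to a
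homeomorphism of the pair $(Q',s)$.

The next lemma is a version over a base of the uniqueness theorem for
absorbing sets, and its proof follows the scheme of \cite{dmm}.

\begin{lemma}\label{fibered}
Let $N$ be separable metrizable and $\alpha:N\lo Q$ continuous. Let $S$ be an
$\fsd$ subset of $N\times Q$ containing every $(\nu,x)$ such that
$x_j=\alpha_j(\nu)$ for almost all $j$. Then there is a homeomorphism
$S\times c_0\lo N\times Q\times c_0$ preserving the $N$-coordinate.
\end{lemma}

{\bf Proof.} We may assume that $N$ is compact. Indeed, take a metrizable
compactification over which $\alpha$ extends, extend $S$ to an $\fsd$ set over
it, and add the $F_\sigma$ set of pairs described in the hypothesis.

Put $P=N\times Q\times Q'$, $P^\circ=N\times Q\times s$, $A=S\times c_0$ and
$A'=N\times Q\times c_0$. Call a map between subsets of $P$ an $m$-map if it
preserves the $N$-coordinate and the first $m$ coordinates in both $Q$ and
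$Q'$.

\medskip
{\em Step 1. If $K\subset P^\circ$ is compact, then every $m$-embedding
$e:K\lo P^\circ$ extends to an $m$-homeomorphism of the pair $(P,P^\circ)$.}

Adding the preserved coordinates to $N$, we may assume $m=0$. Take a compact
$C\subset Q\times s$ with $K\cup e(K)\subset N\times C$. By the two facts
above we can identify $(Q\times Q',Q\times s)$ with $(Q'\times Q',s\times s)$
so that $C\subset s\times\{0\}$. By Tietze's theorem there are continuous
$p,q:N\times Q'\lo s$ with $e(\nu,x,0)=(\nu,p(\nu,x),0)$ on $K$ and
$e^{-1}(\nu,y,0)=(\nu,q(\nu,y),0)$ on $e(K)$. Now use Klee's trick. Over
$\nu$, apply $(x,y)\mapsto(x,y+p(\nu,x))$, then $(x,y)\mapsto(x-q(\nu,y),y)$,
and then interchange $x$ and $y$. The composition extends $e$.

\medskip
{\em Step 2. Let $K_0\subset K\subset P^\circ$ be compact and let
$C\subset K$ be an $\fsd$ set with $C\cap K_0=A\cap K_0$. Then for every $m$
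there is an $m$-embedding $e:K\lo P^\circ$ which is the identity on $K_0$ and
satisfies $e^{-1}(A)=C$. The same holds with $A'$ in place of $A$.}

Write $C=\bigcap_k\bigcup_iC_{ki}$ with $C_{ki}$ closed and increasing in $i$.
Consider the continuous functions
$$p\mapsto2^{-k}\max\bigl(0,\,1-|d(p,C_{ki})^{-1}-l|\bigr),
\qquad k,i\ge1,\ l\ge0,$$
understood to be $0$ on $C_{ki}$. If $p\in\bigcup_iC_{ki}$, only finitely many
of those with index $k$ are non-zero at $p$. Otherwise infinitely many are at
least $2^{-k-1}$. Add the functions $2^{-k-i}\min(1,d(p,p_i))$, where
$\{p_i\}$ is dense in $K$, and arrange all the functions in one sequence
$\gamma_j:K\lo[0,1]$. Then $\gamma_j(p)\to0$ if and only if $p\in C$, and any
two points of $K$ are separated by infinitely many $\gamma_j$.

Let $R_j$ exceed the absolute value of the $j$-th $Q'$-coordinate on $K$. Let
$\chi:\re\lo[0,1]$ be continuous, equal to $1$ on $[2,3]$ and to $0$ off
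$[1,4]$. For $p=(\nu,x,y)\in K\setminus K_0$ put $\lambda=m+d(p,K_0)^{-1}$ and
$b_j=\min(1,\max(0,j-\lambda))$, and define $e(p)=(\nu,x',y')$ by
$$x'_j=(1-b_j)x_j+b_j\alpha_j(\nu),\qquad
y'_j=(1-b_j)y_j+b_j\gamma_j(p)+R_j\chi(j-\lambda).$$
The coordinates with $j\le\lambda$ are unchanged. Hence, extending $e$ by the
identity on $K_0$, we get a continuous $m$-map.

For $p\notin K_0$ and $j\ge\lambda+4$ we have $x'_j=\alpha_j(\nu)$ and
$y'_j=\gamma_j(p)$. So $e$ is injective on $K\setminus K_0$, and each of the
conditions $e(p)\in A$ and $e(p)\in A'$ is equivalent to $p\in C$. Also
$y'_j\ge R_j$ for $j\in[\lambda+2,\lambda+3]$, so $e(p)\notin K_0$. This
proves Step 2.

\medskip
{\em Step 3.} The compact sets $P_i=N\times Q\times[-i,i]^\omega$ cover $A$
and $A'$. Starting from $H_0={\rm id}$ and $L_0=\emptyset$, we construct
$0$-homeomorphisms $H_i$ of $(P,P^\circ)$ and increasing compact sets
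$L_i\subset P^\circ$ such that
$$H_i=H_{i-1}\text{ on }L_{i-1},\qquad L_i\cap H_i^{-1}(A')=L_i\cap A,$$
with $P_i\subset L_i$ for odd $i$ and $P_i\subset H_i(L_i)$ for even $i$.

For odd $i$ put $L_i=L_{i-1}\cup P_i$. Apply Step 2 to $A'$ with
$K=H_{i-1}(L_i)$, $K_0=H_{i-1}(L_{i-1})$ and $C=H_{i-1}(L_i\cap A)$. Extend
the embedding by Step 1 to an $m$-homeomorphism $G$, and put
$H_i=G\circ H_{i-1}$. For even $i$ do the same with the inverse maps,
interchanging $A$ and $A'$.

Taking $m$ large at each stage, we make both $H_i$ and $H_i^{-1}$ converge
uniformly. Then $H=\lim H_i$ is a homeomorphism of $P$ over $N$ which agrees
with $H_i$ on $L_i$. Since $A\subset\bigcup L_i$ and
$A'\subset\bigcup H(L_i)$, we get $H(A)=A'$. \hfill$\square$

\medskip
Taking for $N$ a point, $\alpha=0$ and $S=c_0\cap(-1,1)^\omega\cong c_0$, we
obtain in particular $Q\times c_0\cong c_0$.

\subsection{A criterion for homeomorphism}\label{criterion}

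By a {\em weak topology} on a topological space we mean a coarser topology in
which it is homeomorphic to an $\fsd$ subset of a compactum. By Lavrentiev's
theorem, every copy of such a set in a separable metrizable space is $\fsd$.

Pointwise convergence on a countable dense set $D\subset X$ is a weak topology
on $C_p(X)$. To see this, let compact sets $F_i$ cover $X$. A function
$f\in\re^D$ extends continuously over $X$ if and only if for all $i,k$ there
is $m$ such that $|f(x)-f(x')|\le1/k$ whenever $x,x'\in D$ are within $1/m$ of
each other and of $F_i$. This is an $\fsd$ condition.

\begin{proposition}\label{machine}
Let $A$ and $B$ be topological spaces equipped with weak topologies. Let $T$
be a countably infinite product of non-degenerate compact intervals, and let
$\alpha:A\lo T$ and $\beta:B\lo T$ be weakly continuous. Suppose that
$W\subset A\times B\times T$ has the following properties.
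\begin{itemize}
\item[(1)] The projections of $W$ to $A\times T$ and to $B\times T$ are
embeddings, both for the original and for the weak topologies.
\item[(2)] If $t$ agrees with $\alpha(a)$ in almost all coordinates, then
$(a,b,t)\in W$ for some $b$.
\item[(3)] If $t$ agrees with $\beta(b)$ in almost all coordinates, then
$(a,b,t)\in W$ for some $a$.
\end{itemize}
Then $A\sim B$.
\end{proposition}

{\bf Proof.} The triples given by (2) form a set weakly homeomorphic to an
$F_\sigma$ subset of $A\times T$, and similarly for (3). Hence the union $W'$
of these two sets is an absolute $\fsd$ in the weak topology, and so is its
projection $S\subset A\times T$.

Lemma \ref{fibered} gives a weak homeomorphism
$S\times c_0\lo A\times T\times c_0$ preserving the $A$-coordinate. On both
sides the original topology is generated by the weak topology together with
the projection to $A$. So this map is a homeomorphism for the original
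topologies as well. Thus
$W'\times c_0\cong A\times T\times c_0\cong A\times c_0$, and by symmetry
$W'\times c_0\cong B\times c_0$. \hfill$\square$

\medskip
Both applications of the proposition use the following functions. Given
parameters $t_{ij}\in[2^{-i-j},1]$, $i,j\ge1$, let $\psi_i:\re\lo\re$ be the
odd continuous function with slope $t_{ij}$ on $[j-1,j]$. It is strictly
increasing. Both $\psi_i(r)$ and, where defined, $\psi_i^{-1}(r)$ are jointly
continuous in $r$ and the parameters. Moreover:
\begin{itemize}
\item[(a)] if $t_{ij}=1$ for almost all $(i,j)$, then every $\psi_i$ maps
$\re$ onto $\re$;
\item[(b)] if $t_{ij}=2^{-i-j}$ for almost all $(i,j)$, then
$|\psi_i|\le2^{-i}$ for almost all $i$.
\end{itemize}

\subsection{Proof of Theorem \ref{piecewise}}\label{proof-piecewise}

Let $\emptyset=F_0\subset F_1\subset\cdots$ be compact sets covering $X$, with
Dugundji operators $E_i:C(F_i)\lo C(X)$. Put
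$$B=\prod_{i\ge1}\{g\in C_p(F_i): g=0\text{ on }F_{i-1}\}.$$
We claim that $C_p(X)\sim B$.

For $f\in C(X)$ define recursively $f_i=(f-\sum_{j<i}E_jf_j)|_{F_i}$. Then
$(f_i)\in B$, and $f=\sum_{j\le i}E_jf_j$ on $F_i$. Hence $f\mapsto(f_i)$
embeds $C_p(X)$ in $B$. The image contains every $(f_i)\in B$ with
$\sum\|f_i\|<\infty$, since such a sequence comes from the continuous function
$\sum E_if_i$.

Choose a countable $D\subset X$ which is dense in every $F_i$ and such that the
formulas for $(E_if)(x)$, $x\in D$, involve only points of $D$. Give $C_p(X)$
and $B$ the weak topologies of convergence at the points of $D$. Then
$f\mapsto(f_i)$ is also a weak embedding.

Let $T=\prod_{i,j}[2^{-i-j},1]$ and
$$W=\{(f,g,t)\in C_p(X)\times B\times T:\ f_i=\psi_i\circ g_i
\text{ for all }i\}.$$
Condition (1) of Proposition \ref{machine} follows from the joint continuity
of $\psi_i$ and $\psi_i^{-1}$. By (a), condition (2) holds for the constant
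map $\alpha_{ij}=1$. By (b), condition (3) holds for the constant map
$\beta_{ij}=2^{-i-j}$. This proves the claim.

Now let $h:X\lo Y$ be a piecewise homeomorphism. Write its graph as an
increasing union of compact sets, and let $F_i$ be their projections to $X$.
Then $h$ maps each $F_i$ homeomorphically onto $h(F_i)$, so the sequences
$(F_i)$ and $(h(F_i))$ give homeomorphic spaces $B$. Hence
$C_p(X)\sim C_p(Y)$, whether or not the spaces are discrete. Together with
(\ref{reservoir}) this proves the theorem.

\medskip
Two remarks will be used below. First, for any $X$ the sum
$\bigoplus_i(F_i\setminus F_{i-1})$ is locally compact and piecewise
homeomorphic to $X$. Adding a point at infinity gives a compactum $X^+$
piecewise homeomorphic to $X\oplus\{{\rm point}\}$. Second, if $X$ is
non-discrete, then a shift along a convergent sequence shows that
$X\oplus\{{\rm point}\}$ is piecewise homeomorphic to $X$. In that case
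$C_p(X)\cong C_p(X^+)$.

\section{Absorbed spaces}\label{abs}

When $X$ absorbs $Y$, many points of $Y_n$ may be sent to the same point of
$U_n$, so the values of a function $u$ on $Y$ cannot simply be copied to $X$.
Instead, a point of $U_n$ will record a common bound for the distance from $u$
to an $n$-th approximation of $u$ at all these points. To keep the bounds for
different $n$ consistent we need a selection procedure.

\subsection{A selection procedure}\label{selection}

Let $A_1,\dots,A_k$ be closed subsets of a compactum $Y$. Let
$l_i,r_i\in C(A_i)$ satisfy $l_i\le r_j$ on $A_i\cap A_j$ for all $i,j$. For
$v\in C(Y)$ let $\mu$ be the least non-negative number with
$l_i-\mu\le v\le r_i+\mu$ on $A_i$ for all $i$. We construct $\Pi v\in C(Y)$
such that
\begin{equation}\label{pi}
l_i\le\Pi v\le r_i\ \text{ on }A_i\text{ for all }i,
\qquad\|\Pi v-v\|\le\mu .
\end{equation}

All extensions below are made by Dugundji operators depending only on the sets
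$A_i$. Fix $i$ and $j$. On $A_i\cap A_j$ let $h$ be the point of
$[l_i-v,r_j-v]$ nearest to $0$, and extend $h$ over $Y$. The functions
$\max(h,l_i-v)$ on $A_i$ and $\min(h,r_j-v)$ on $A_j$ agree on $A_i\cap A_j$.
Extend their union to $h_{ij}\in C(Y)$. Then $\|h_{ij}\|\le\mu$,
$h_{ij}\ge l_i-v$ on $A_i$, and $h_{ij}\le r_j-v$ on $A_j$. Therefore
$$\Pi v=v+\max_i\min_jh_{ij}$$
satisfies (\ref{pi}). For $k=0$ put $\Pi v=v$. Note that each $(\Pi v)(y)$ is a
continuous function of finitely many values of $v$, $l_i$ and $r_i$.

\subsection{Proof of Theorem \ref{absorb}}

We may assume that $Y\ne\emptyset$. Then $X$ absorbs $Y^+$, and $X\oplus Y$ is
piecewise homeomorphic to $X\oplus Y^+$. So by Theorem \ref{piecewise} we may
assume that $Y$ is compact.

Discard the indices with $Y_n=\emptyset$. For each $n$ we have a finite family
${\cal E}_n$ of embeddings $\varphi:A_\varphi\lo U_n$ of non-empty compacta
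with union $Y_n$. Let $k_n=|{\cal E}_n|$ and put
$$B_\varphi=\varphi(A_\varphi),\qquad
K_n=\bigcup_{\varphi\in{\cal E}_n}B_\varphi,\qquad B=\prod_nC_p(K_n).$$
The $U_n$ are open and disjoint, so $X_0=X\setminus\bigcup K_n$ is
$\sigma$-compact. By \ref{proof-piecewise}, $C_p(X)\sim C_p(X_0)\times B$.
Hence it suffices to show that $A\sim B$, where $A=C_p(Y)\times B$. We write
the points of $A$ as $(u,w)$ and the points of $B$ as $g$.

\medskip
{\bf The parameters.} For each $n$ fix a finite partition of unity
$\{e_{nk}\}_k$ on $Y$ with supports of diameter less than $1/n$, and a point
$y_{nk}$ in the support of $e_{nk}$. A point $t\in T$ has the coordinates
$$t_{nj},\,t'_{nj}\in[2^{-n-j},1],\qquad\theta_n\in[0,1],\qquad
a_{nk}\in[-n,n].$$
The first two families define functions $\psi_n$ and $\psi'_n$ as in
\ref{criterion}. Put $a_n=\sum_ka_{nk}e_{nk}\in C(Y)$.

\medskip
{\bf Radii and centers.} Given $g$ and $t$, define the radii
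\begin{equation}\label{radii}
\rho_n=2^{-n}\exp(\psi'_n\circ g_n)\in C(K_n).
\end{equation}
Define the centers $s_n\in C(Y)$ by $s_0=0$ and
$s_n=\Pi_n(a_n+\theta_ns_{n-1})$. Here $\Pi_n$ is the operator of
\ref{selection} for the constraints
\begin{equation}\label{constraints}
|v-s_j|\le(1-2^{-n})\,\rho_j\circ\varphi\ \text{ on }A_\varphi,
\qquad1\le j<n,\ \varphi\in{\cal E}_j .
\end{equation}
By induction $v=s_{n-1}$ satisfies (\ref{constraints}), so $\Pi_n$ is defined.
Note that $s_n$ depends only on $t$ and $\rho_1,\dots,\rho_{n-1}$.

\medskip
{\bf The correspondence.} For $u\in C(Y)$ and $\varphi\in{\cal E}_n$ let
$u_\varphi\in C(K_n)$ be the Dugundji extension of
$|u-s_n|\circ\varphi^{-1}$ from $B_\varphi$. For $z\in K_n$ and $r\in\re$ put
$$b_n(z,r)=r-\sum_{\varphi\in{\cal E}_n}
\frac1{\max(r-u_\varphi(z),0)+d(z,B_\varphi)}\ \in[-\infty,\infty).$$
This is finite exactly when $r>\max\{u_\varphi(z):z\in B_\varphi\}$. On that
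half-line it increases strictly from $-\infty$ to $\infty$. So for every real
$c$ the equation $b_n(z,r)=c$ has a unique solution, and it is positive. By
monotonicity the solution depends continuously on $c$ and on the numbers
$u_\varphi(z)$ and $d(z,B_\varphi)$.

Let $W$ consist of the triples $((u,w),g,t)$ such that $\|\rho_n\|\to0$ and
\begin{equation}\label{equation}
b_n(z,\rho_n(z))=\psi_n(w_n(z))-nk_n-1
\quad\text{for all }n\text{ and }z\in K_n.
\end{equation}
The left side of (\ref{equation}) is finite for all $z$ if and only if
\begin{equation}\label{bound}
|u-s_n|<\rho_n\circ\varphi\ \text{ on }A_\varphi
\quad\text{for all }\varphi\in{\cal E}_n .
\end{equation}

Choose a countable dense set $D\subset Y\oplus\bigoplus K_n$ containing all the
$y_{nk}$. Enlarge it so that it is closed under the maps $\varphi^{\pm1}$, and
so that the countably many Dugundji operators above involve, at points of $D$,
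only points of $D$. Give $A$ and $B$ the weak topologies of convergence on
$D$. We now check the three conditions of Proposition \ref{machine}.

\medskip
{\bf Condition (1).} By the choice of $D$, the following argument applies to
both topologies.

From $(u,w)$ and $t$ we compute $s_1,\rho_1,s_2,\rho_2,\dots$ in turn, solving
(\ref{equation}) for $\rho_n$. Then (\ref{radii}) gives $g_n$. Each value so
obtained is a continuous function of $t$ and of finitely many values of $u$
and $w$. Hence $W\lo A\times T$ is an embedding.

In the other direction, the values of $\rho_n$ and $s_n$ are continuous
functions of $(g,t)$. Fix a point of $W$, a point $y\in Y$ and $\epsilon>0$.
Since $y$ lies in infinitely many $Y_n$, there are $n$ and
$\varphi\in{\cal E}_n$ with $y\in A_\varphi$ and
$\rho_n(\varphi(y))<\epsilon$. On a neighborhood of the given $(g,t)$ this
inequality persists and $s_n(y)$ changes by less than $\epsilon$. By
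(\ref{bound}), at the points of $W$ over this neighborhood $u(y)$ changes by
less than $3\epsilon$. Thus on $W$ the value $u(y)$ is determined by $(g,t)$
and depends on it continuously. By (\ref{equation}) the same is true of
$w_n(z)$. Hence $W\lo B\times T$ is an embedding.

\medskip
{\bf Condition (2).} Let $\alpha(u,w)$ be the point with $t_{nj}=2^{-n-j}$,
$t'_{nj}=1$, $\theta_n=0$, and with $a_{nk}$ the point of $[-n,n]$ nearest to
$u(y_{nk})$. The map $\alpha$ is weakly continuous.

Let $t$ agree with $\alpha(u,w)$ in almost all coordinates. Compute $s_n$ and
the positive continuous functions $\rho_n$ in turn from (\ref{equation}). By
(a), there is $g$ satisfying (\ref{radii}). It remains to show that
$\|\rho_n\|\to0$.

We have $\|a_n-u\|\to0$. For large $n$ also $\theta_n=0$ and, by (b),
$|\psi_n|<1$. Put $R_n=\max_{j<n}\|\rho_j\|$. By (\ref{bound}), the function
$u$ violates (\ref{constraints}) by at most $2^{-n}R_n$. So (\ref{pi}) gives,
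for large $n$,
$$\|s_n-u\|\le2\|a_n-u\|+2^{-n}R_n.$$
If $r\ge\|s_n-u\|+1/n$, then $b_n(z,r)\ge-nk_n$, which exceeds the right side
of (\ref{equation}). Therefore
$$\|\rho_n\|\le2\|a_n-u\|+2^{-n}R_n+1/n$$
for large $n$. This shows first that $R_n$ is bounded, and then that
$\|\rho_n\|\to0$.

\medskip
{\bf Condition (3).} Let $\beta$ be the constant map with $t_{nj}=1$,
$t'_{nj}=2^{-n-j}$, $\theta_n=1$ and $a_{nk}=0$. Let $g\in B$ and let $t$ agree
with $\beta$ in almost all coordinates. By (b), $\|\rho_n\|\to0$.

For large $n$ we have $s_n=\Pi_ns_{n-1}=s_{n-1}$ by (\ref{pi}). Let $u$ be
this eventual value. It satisfies (\ref{constraints}) for all large $n$, and
hence (\ref{bound}) for all $n$. So the left side of (\ref{equation}) is a
finite continuous function on $K_n$, and by (a) the equation can be solved for
$w_n\in C(K_n)$. Then $((u,w),g,t)\in W$.

\medskip
Proposition \ref{machine} now gives $A\sim B$, which completes the proof.

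\section{Supports of nonlinear maps}\label{supp}

Finite subsets of $X$ that control one value of the image function are the
basic tool of \cite{gulko}, \cite{mar}, \cite{ok} and \cite{kr}. We combine
them with an observation familiar from certificates of Boolean functions: a
condition forcing a small value must contradict every condition forcing a
large one.

\subsection{Continuous supports}

\begin{lemma}\label{supports}
Let $\Phi:C_p(X)\lo C_p(Y)$ be continuous. There is a countable family
${\cal F}$ of continuous maps from compact subsets of $Y$ to $X$ such that, for
every $y\in Y$, the function $f\mapsto\Phi(f)(y)$ is continuous in the topology
of pointwise convergence on the set
$$S(y)=\{\varphi(y):\varphi\in{\cal F},\ y\in{\rm dom}\,\varphi\}.$$
\end{lemma}

{\bf Proof.} Fix a countable network of compact subsets of $X$ and a countable
cover of $Y$ by compact sets. Consider the following data, for which there are
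countably many choices:
\begin{itemize}
\item a member $L$ of the cover, and rationals $r<r'$;
\item pairwise disjoint members $V_1,\dots,V_n$ of the network, and pairwise
disjoint members $V'_1,\dots,V'_m$, where $n,m\ge1$;
\item non-empty open rational intervals $J_1,\dots,J_n,J'_1,\dots,J'_m$ such
that for $(i,j)\ne(1,1)$ either $V_i\cap V'_j=\emptyset$ or
$J_i\cap J'_j\ne\emptyset$.
\end{itemize}
Let $R$ be the set of $(y,x,x')\in L\times\prod V_i\times\prod V'_j$ such that,
for every $f\in C(X)$,
\begin{align}
f(x_i)\in J_i\text{ for all }i\ &\Longrightarrow\ \Phi(f)(y)\le r,
\label{small}\\
f(x'_j)\in J'_j\text{ for all }j\ &\Longrightarrow\ \Phi(f)(y)\ge r'.
\label{large}
\end{align}
For a fixed $f$, the failure of either implication is an open condition on
$(y,x,x')$. So $R$ is compact.

On $R$ we have $x_1=x'_1$. Otherwise, by the choice of the intervals, some $f$
would satisfy the premises of both (\ref{small}) and (\ref{large}). If
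$(y,x,x')$ and $(y,z,z')$ belong to $R$, then so does $(y,x,z')$, and hence
$x_1=z'_1=z_1$. Thus $x_1$ is a function of $y$ on the projection of $R$ to
$L$. Its graph is compact, so it is continuous. Let ${\cal F}$ consist of all
these functions and of the corresponding functions for $-\Phi$.

Fix $y$, a function $f_0$ and a rational $r>\Phi(f_0)(y)$. By continuity there
are distinct points $x_1,\dots,x_n$ and rational intervals $J_i\ni f_0(x_i)$
for which (\ref{small}) holds. Take $n\ge0$ minimal. We claim that all the
$x_i$ lie in $S(y)$. By symmetry it is enough to consider $x_1$.

By minimality there is $f_1$ with $f_1(x_i)\in J_i$ for $i>1$ and
$\Phi(f_1)(y)>r$. Choose a rational $r'$ with $r<r'<\Phi(f_1)(y)$. Choose
distinct points $x'_1,\dots,x'_m$ and rational intervals $J'_j\ni f_1(x'_j)$
for which (\ref{large}) holds. Adding a point if necessary, we may assume that
$x'_1=x_1$. Take members $V_i\ni x_i$ and $V'_j\ni x'_j$ of the network so that
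those chosen for different points are disjoint.

If $x_i=x'_j$ and $(i,j)\ne(1,1)$, then $i>1$ and $f_1(x_i)\in J_i\cap J'_j$.
So, with any $L\ni y$, we have data of the above kind, and $(y,x,x')\in R$.
Hence $x_1\in S(y)$.

This proves that $f\mapsto\Phi(f)(y)$ is upper semicontinuous for pointwise
convergence on $S(y)$. The same argument for $-\Phi$ gives lower
semicontinuity. \hfill$\square$

\subsection{Proof of Theorem \ref{converse}}

Let $\Phi:C_p(X)\lo C_p(Y)$ be a homeomorphism. We may assume that $\Phi(0)=0$.
Apply Lemma \ref{supports} to $\Phi$ and to $\Phi^{-1}$, obtaining sets
$S(y)\subset X$ and $S(x)\subset Y$.

Call $z'\in X\oplus Y$ {\em reachable} from $z$ if there is a chain
$z=z_0,\dots,z_k=z'$, $k\ge0$, with $z_{i+1}\in S(z_i)$. Mutual reachability is
an equivalence relation with countable classes.

If $x\in X$ and $y\in Y$ are equivalent, then $y=\varphi(x)$ and
$x=\varphi'(y)$, where $\varphi$ and $\varphi'$ are compositions of the maps
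given by the lemma. The set of fixed points of $\varphi'\circ\varphi$ is
compact, and $\varphi$ embeds it in $Y$. So all such pairs $(x,y)$ are covered
by countably many graphs of homeomorphisms between compact sets. It remains to
show that $|C\cap X|=|C\cap Y|$ for every class $C$, since we can then choose a
bijection within each class.

First, $C$ meets both $X$ and $Y$. Indeed, let $y\in Y$. The function
$g\mapsto g(y)=\Phi(\Phi^{-1}g)(y)$ is continuous for pointwise convergence on
$\bigcup_{x\in S(y)}S(x)$. Hence this set contains $y$, and $y$ is equivalent
to some $x\in S(y)$. The same applies to the points of $X$.

By symmetry we may now assume that $A=C\cap X$ is finite. We count points by a
homotopy argument, related to the one used by Krupski and Marciszewski
\cite{km} for a rigid Bernstein set.

Let $C^-$ be the set of points outside $C$ that are reachable from $C$. Then
$S(z)\subset C\cup C^-$ for $z\in C$, and $S(z)\subset C^-$ for $z\in C^-$.
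Write $g=\Phi(f)$. Using Lemma \ref{supports} at the zero function, choose in
turn finite sets
$$B\subset C\cap Y,\quad B'\subset C^-\cap Y,\quad A'\subset C^-\cap X,\quad
B''\subset C^-\cap Y,\quad A''\subset C^-\cap X$$
and positive numbers $\delta,\delta',\delta''$, with $B'\subset B''$ and
$\delta''\le\delta$, such that:
\begin{itemize}
\item[(i)] if $|g|<\delta$ on $B\cup B'$, then $|f|<1$ on $A$;
\item[(ii)] if $f=0$ on $A$ and $|f|<\delta'$ on $A'$, then $|g|<\delta$ on
$B$;
\item[(iii)] if $|g|<\delta''$ on $B''$, then $|f|<\delta'$ on $A'$;
\item[(iv)] if $f=0$ on $A''$, then $|g|<\delta''$ on $B''$.
\end{itemize}
Here $B$ can be any sufficiently large finite subset of $C\cap Y$. Put
$$G=\{g\in C_p(Y):\ |g|<\delta''\text{ on }B'',\ \max_B|g|\ge\delta\}.$$
Since $B\cap B''=\emptyset$, the space $G$ is homeomorphic to the product of a
convex set and the complement of an open cube in $\re^B$. So it has the
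homotopy type of a sphere of dimension $|B|-1$.

For $a\in A$ take $e_a\in C(X)$ equal to $1$ at $a$ and to $0$ at the other
points of $A\cup A''$. Let $\Sigma$ be the sphere formed by the functions
$\sum_a\lambda_ae_a$ with $\max_a|\lambda_a|=1$. By (iv) and (i),
$\Phi(\Sigma)\subset G$. By (iii) and (ii), the map
$g\mapsto\Phi^{-1}(g)|_A$ sends $G$ into $\re^A\setminus\{0\}$.

The composition $\Sigma\lo G\lo\re^A\setminus\{0\}$ is $f\mapsto f|_A$, which
is a homotopy equivalence. Hence $G$ has non-zero reduced homology in degree
$|A|-1$, and so $|B|=|A|$. As $B$ was any sufficiently large finite subset of
$C\cap Y$, we conclude that $|C\cap Y|=|A|$. This completes the proof.

\section{Problems}\label{problems}

Self-absorption cannot be omitted from Theorem \ref{main}(ii). Let $M$ be a
Cook continuum \cite{cook}, so that every continuous map of a subcontinuum of
$M$ into $M$ is constant or the inclusion. The points moved by an embedding of
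a compact subset of $M$ into $M$ form a $\sigma$-compact set of dimension at
most $0$, and countably many such sets do not cover $M$. So no bijection
$M\oplus M\lo M$ is as in Theorem \ref{converse}, although these spaces
dominate each other.

For spaces of this rigid kind, Theorems \ref{piecewise}--\ref{converse} leave
a gap between the sufficient and the necessary conditions.

\begin{problem}
Characterize the pairs of arbitrary compacta $X$ and $Y$ with
$C_p(X)\cong C_p(Y)$.
\end{problem}

Theorem \ref{main}(i) classifies all the spaces $C_p(X)$ that are homeomorphic
to their countable powers. It would be useful to recognize these spaces from
$X$.

\begin{problem}
Suppose that $C_p(X)\cong C_p(X)^\omega$. Is $X$ piecewise homeomorphic to a
self-absorbing space?
\end{problem}

The proof of Theorem \ref{piecewise} needs $\sigma$-compactness to make
continuity an $\fsd$ condition.

\begin{problem}
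Does Theorem \ref{piecewise} hold for all separable metrizable spaces, if
closed pieces are used instead of compact ones?
\end{problem}

\begin{thebibliography}{99}

\bibitem{anderson} R. D. Anderson, Topological properties of the Hilbert cube
and the infinite product of open intervals, Trans. Amer. Math. Soc. 126
(1967), 200--216.

\bibitem{arh} A. V. Arhangel'skii, Problems in $C_p$-theory, in: Open Problems
in Topology, North-Holland, 1990, 601--615.

\bibitem{cauty} R. Cauty, L'espace des fonctions continues d'un espace
m\'etrique d\'enombrable, Proc. Amer. Math. Soc. 113 (1991), 493--501.

\bibitem{cook} H. Cook, Continua which admit only the identity mapping onto
non-degenerate subcontinua, Fund. Math. 60 (1967), 241--249.

\bibitem{dmm} J. J. Dijkstra, J. van Mill and J. Mogilski, The space of
infinite-dimensional compacta and other topological copies of
$(l^2_f)^\omega$, Pacific J. Math. 152 (1992), 255--273.

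\bibitem{dgm} T. Dobrowolski, S. P. Gul'ko and J. Mogilski, Function spaces
homeomorphic to the countable product of $l_2^f$, Topology Appl. 34 (1990),
153--160.

\bibitem{gorak} R. G\'orak, Spaces $u$-equivalent to the $n$-cube, Topology
Appl. 132 (2003), 17--27.

\bibitem{gkm} R. G\'orak, M. Krupski and W. Marciszewski, On uniformly
continuous maps between function spaces, arXiv:1710.10510.

\bibitem{gulko} S. P. Gul'ko, On uniform homeomorphisms of spaces of
continuous functions, Trudy Mat. Inst. Steklov. 193 (1992), 82--88.

\bibitem{gk} S. P. Gul'ko and T. E. Khmyleva, Compactness is not preserved by
the relation of $t$-equivalence, Mat. Zametki 39 (1986), 895--903.

\bibitem{kr} M. Krupski, On the $t$-equivalence relation, Topology Appl. 160
(2013), 368--373.

\bibitem{km} M. Krupski and W. Marciszewski, A metrizable $X$ with $C_p(X)$
not homeomorphic to $C_p(X)\times C_p(X)$, Israel J. Math. 214 (2016),
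245--258.

\bibitem{levin} M. Levin, A property of $C_p[0,1]$, Trans. Amer. Math. Soc.
363 (2011), 2295--2304.

\bibitem{mar} W. Marciszewski, On properties of metrizable spaces $X$
preserved by $t$-equivalence, Mathematika 47 (2000), 273--279.

\bibitem{vm} J. van Mill, The Infinite-Dimensional Topology of Function
Spaces, North-Holland, 2001.

\bibitem{ok} O. Okunev, A relation between spaces implied by their
$t$-equivalence, Topology Appl. 158 (2011), 2158--2164.

\bibitem{pestov} V. G. Pestov, The coincidence of the dimension dim of
$l$-equivalent topological spaces, Soviet Math. Dokl. 26 (1982), 380--383.

\end{thebibliography}

\end{document}
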